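\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title[Least energy solutions on a strip]{Least energy solutions on a strip at and near the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study least energy solutions of $\Delta u-u+u^p=0$ on $\R^{N-1}\times(0,L)$ with Neumann conditions, for $N\ge3$. When $p=\frac{N+2}{N-2}$ we prove that they are all nondegenerate, and we locate the width at which they cease to exist up to a factor $1+O(1/N)$. If $N=3$ or $N\ge45$ we determine them completely: they never depend on $x_N$. For every $N\ge3$ and $p$ slightly subcritical, symmetry breaks by a jump, strictly before Dancer's bifurcation point. These results sharpen, and in two places correct, a theorem of Berestycki and Wei.
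\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$, $d=N-1$ and $1<p\le p_c:=\frac{N+2}{N-2}$. We are interested in
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\Delta u-u+u^p=0\ \mbox{ in }\Sigma_L:=\R^{d}\times(0,L),\\
\partial_\nu u=0\ \mbox{ on }\partial\Sigma_L,\quad u>0,\quad u\in H^1(\Sigma_L).
\end{array}\right.
\end{equation}
Points are written $(x,y)$, and a solution is \emph{trivial} if it is independent of $y$. Up to translation the only trivial solution is the radial ground state $w$ on $\R^d$, which is nondegenerate there \cite{K}. Let $\lambda_1>0$ be the top eigenvalue of $\Delta-1+pw^{p-1}$ on $\R^d$. Dancer \cite{D} showed that nontrivial solutions bifurcate from $w$ at $L_b:=\pi/\sqrt{\lambda_1}$.

A \emph{least energy solution} is a solution of (\ref{eq}) that attains
\[
c(L)=\inf_{u\in H^1(\Sigma_L)\setminus\{0\}}\frac{\int(|\nabla u|^2+u^2)}{(\int|u|^{p+1})^{2/(p+1)}}.
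\]
At $w$ the quotient equals $c^*(L)=(L\int_{\R^d}w^{p+1})^{\frac{p-1}{p+1}}$. Put
\[
L_*=\sup\{L: c(L)=c^*(L)\},\qquad L_{**}=\sup\{L: c(L)\mbox{ is attained}\}.
\]

Berestycki and Wei \cite{BW} asked when $c(L)$ is attained, when the minimizer is nontrivial, and whether it is nondegenerate. For $p<p_c$ they proved that $0<L_*<\infty$, and obtained nondegeneracy for large $L$. For $p=p_c$ and $N\ge4$ they proved that $L_{**}<\infty$; see also \cite{HV}. Their Theorem 1.1 and the remark after it further assert that $L_*=L_b$, and that $L_*<L_{**}$ when $p=p_c$. They conjectured that the least energy solutions form a continuous family starting at $L_*$. The arguments in \cite{BW}, however, give only $L_*\le L_b$ and $L_*\le L_{**}$.

For $N=2$ the identity $L_*=L_b$ is true, by the rigidity theorem of Dolbeault, Esteban and Loss \cite{DEL}; the bifurcation in that case is analyzed in \cite{ABIK}. Related thresholds at prescribed mass are studied in \cite{TTV,L1}. For $p=p_c$, Luo \cite{L2} obtains nontrivial solutions from a different variational problem, with a mass and a virial constraint. To our knowledge neither $L_*$ nor $L_{**}$ has been determined for any $N\ge3$.

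Let $S$ be the Sobolev constant of $\R^N$ and $S_{1/2}=2^{-2/N}S$. For $p=p_c$ define $L_0$ by $c^*(L_0)=S_{1/2}$, that is,
\[
L_0=\frac{S^{N/2}}{2\int_{\R^d}w^{2N/(N-2)}}.
\]
We call $u$ \emph{nondegenerate} if the Neumann kernel of $\Delta-1+pu^{p-1}$ in $H^1(\Sigma_L)$ is spanned by $u_{x_1},\dots,u_{x_d}$. We prove the following.

\begin{theorem}\label{main}
Let $N\ge3$.

(1) If $p=p_c$, then $L_*<L_b$, and for every $L$ all least energy solutions are nondegenerate.

(2) There is $p_N<p_c$ such that $L_*<L_b$ for $p_N<p<p_c$. For these $p$, a trivial and a nontrivial least energy solution coexist at $L=L_*$, and as $L\downarrow L_*$ the least energy solutions stay away from the trivial ones.

(3) If $p=p_c$, then
\[
\frac{\pi e}{8}\,\frac{N-3}{N-1}\le L_0^2\le L_{**}^2\le\frac{\pi e}{8}\,\frac{N-2}{N-1}.
\]

(4) If $p=p_c$ and either $N=3$ or $N\ge45$, then
\[
L_*=L_{**}=L_0,\qquad c(L)=S_{1/2}\min\{1,(L/L_0)^{2/N}\}.
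\]
For $L\le L_0$ the least energy solutions are exactly the translates of $w$. For $L>L_0$ there is none.
\end{theorem}

\noindent{\bf Remarks.} (a) Parts (1) and (2) disprove the formula $L_*=L_b$ in every dimension $N\ge3$. Part (2) also shows that the conjectured family cannot in general start from $w$. Part (4) shows that the interval $(L_*,L_{**}]$ of \cite[Theorem 1.1(3)]{BW} is empty for $N\ge45$, and it settles the case $N=3$, which is excluded there.

(b) We expect (4) to hold for $4\le N\le44$ as well, but we have not proved this. In those dimensions we obtain only (1)--(3).

\medskip

In \cite{BW} nontrivial solutions are compared with Delaunay surfaces. In that language, (4) says that the minimizer passes from the cylinder straight to the half sphere, as it does in the isoperimetric problem in a slab of low dimension \cite{PR}. For $N=3$ our proof does go through an isoperimetric inequality, in the conformal metric defined by $w$.

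Section 2 contains the proofs of (1) and (2), Section 3 that of (3), and Section 4 that of (4). Two lemmas on ordinary differential equations are proved in the appendices.

\section{A bound on the kernel: proof of (1) and (2) of Theorem \ref{main}}

We use the following standard facts; compare \cite[Lemmas 2.4 and 4.1]{BW}.

\begin{itemize}
\item[(F1)] The ratio $c/c^*$ is continuous and nonincreasing. If $c(L)$ has a nontrivial minimizer, then $c(L')<c^*(L')$ for $L'>L$. (Stretch the variable $y$.)
\item[(F2)] If $p<p_c$, then $c(L)$ is attained. If $p=p_c$, then $c(L)\le S_{1/2}$, and $c(L)$ is attained when the inequality is strict.
\item[(F3)] If $p=p_c$ and $c(L)$ is attained, then $c(L')<c(L)$ for $L'<L$. (Rescale all variables.)
\end{itemize}
In particular $L_*\le L_0\le L_{**}$ when $p=p_c$.

A least energy solution $u$ is smooth and decays exponentially, and $|\nabla u|\le Cu$ by Harnack's inequality. By reflection and unique continuation \cite{Lo}, $u$ is symmetric about every hyperplane of $\R^d$ that bisects $\int u^{p+1}$. So we always translate $u$ to be radial in $x$.

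The even periodic extension of $u$ minimizes the same quotient on $\mathcal C=\R^d\times(\R/2L\mathbb Z)$. Indeed, for any $\phi\in H^1(\mathcal C)$ we can cut $\mathcal C$ into two strips of width $L$ that each carry half of $\int|\phi|^{p+1}$.

Now let $p=p_c$ and $\mu=\frac4{N(N-2)}$, and define $v$ by $u^{p-1}=1/(\mu v^2)$. Then
\begin{equation}\label{v}
\tfrac2N\,v\Delta v=|\nabla v|^2+1-\mu v^2,\qquad \int_{\Sigma_L}v^{-N}\le\tfrac12|S^N|,
\end{equation}
where the inequality restates $c(L)\le S_{1/2}$. Let $\av{\cdot}$ denote the average over $\mathcal C$ with weight $v^{-N}$. Testing minimality with $uF$ gives
\begin{equation}\label{sob}
\mu\av{v^2|\nabla F|^2}+\av{F^2}\ge\av{|F|^{\frac{2N}{N-2}}}^{\frac{N-2}N}.
\end{equation}
The second variation at $F=1$ is
\begin{equation}\label{poin}
\av{v^2|\nabla F|^2}\ge N(\av{F^2}-\av F^2).
\end{equation}
Let $\mathcal K$ be the space of functions $\psi$ such that $u\psi\in H^1(\mathcal C)$ is annihilated by $\Delta-1+pu^{p-1}$. For $\psi\in\mathcal K$,
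\begin{equation}\label{eig}
-v^N\operatorname{div}(v^{2-N}\nabla\psi)=N\psi,\qquad\av\psi=0.
\end{equation}

Fourth order expansions at degenerate critical points appear for instance in \cite{RV}. We expand along a curve modelled on the extremals of the sphere, as in \cite{BL}.

\begin{lemma}\label{kurt}
Every $\psi\in\mathcal K$ is bounded and satisfies
$\av{\psi^4}\le3\frac{N+1}{N+3}\av{\psi^2}^2$.
\end{lemma}

\begin{proof}
For $0<\delta<p-1$ and large $|x|$, the function $u-u^{1+\delta}$ is a positive supersolution of the linearized equation. By the maximum principle $\psi$ is bounded.

For small $t$ put $W=1-t\psi$. By (\ref{eig}),
\[
\av{W^{-N}v^2|\nabla W|^2}=\tfrac N{N-1}\av{(1-W)W^{1-N}}.
\]
Hence (\ref{sob}) with $F=W^{-(N-2)/2}$ becomes
\[
\tfrac{N-2}{N-1}\av{W^{1-N}}+\tfrac1{N-1}\av{W^{2-N}}-\av{W^{-N}}^{\frac{N-2}N}\ge0.
\]
The left side equals $N-2$ times
\[
-\tfrac{N+2}6\av{\psi^3}t^3+\tfrac{N+1}{12}\Big(3(N+1)\av{\psi^2}^2-(N+3)\av{\psi^4}\Big)t^4+O(t^5).
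\]
So the cubic coefficient vanishes and the quartic one is nonnegative.
\end{proof}

\begin{lemma}\label{dim}
$\dim\mathcal K\le N$.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ be an orthonormal basis and $Z=\sum\psi_i^2$. Apply Lemma \ref{kurt} to $\sum g_i\psi_i$, where the $g_i$ are independent standard Gaussians, and take expectations. This gives
\[
n^2=\av Z^2\le\av{Z^2}\le\tfrac{N+1}{N+3}\,n(n+2).
\]
Thus $n\le N+1$, and $n=N+1$ forces $Z$ to be constant.

In that case $v^2\sum|\nabla\psi_i|^2=NZ$ by (\ref{eig}). Since $\partial_{x_1}\log u\in\mathcal K$, we get $|\nabla\partial_{x_1}\log u|\le C/v\le Ce^{-\epsilon|x|}$. Now $\partial_{x_1}\log u$ vanishes on $\{x_1=0\}$ and $d\ge2$. Integrating along circular arcs gives $|\partial_{x_1}\log u|\le C|x|e^{-\epsilon|x|}$. So $\log u$ is bounded along the $x_1$-axis, which contradicts the decay of $u$.
\end{proof}

\noindent{\bf Proof of (1).} Let $\phi_1$ be the eigenfunction of $\lambda_1$. At $L=L_b$ the kernel at $w$ on $\mathcal C$ contains the $N+1$ functions $w_{x_i}$, $\phi_1\cos(\pi y/L)$ and $\phi_1\sin(\pi y/L)$. By Lemma \ref{dim}, $w$ is not a minimizer:
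\begin{equation}\label{strict}
c(L_b)<c^*(L_b).
\end{equation}
By (F1), $L_*<L_b$. So a trivial least energy solution has $L<L_b$, and it is nondegenerate by separation of variables.

If $u$ is nontrivial, then $u_{x_1},\dots,u_{x_d},u_y$ are independent, so they span the kernel on $\mathcal C$. The Neumann kernel is the part that is even in $y$, and $u_y$ is odd. \qed

\medskip
\noindent{\bf Proof of (2).} The exponent $p_c$ is subcritical in $\R^d$. By uniqueness and nondegeneracy, $w$ and $\lambda_1$ are continuous in $p$ near $p_c$. Inequality (\ref{strict}) is witnessed by a smooth test function of bounded support, so it persists for $p$ near $p_c$. Hence $L_*<L_b$ for such $p$.

Fix such a $p<p_c$. At $L_*$ the solution $w$ has least energy. Let $L_i\downarrow L_*$, and let $u_i$ be least energy solutions, radial in $x$ and stretched to a common strip. They are nontrivial. Since $d\ge2$, radial $H^1$ functions embed compactly in $L^{p+1}$. So a subsequence converges in $H^1$ to a least energy solution $u_*$ at $L_*$. As $L_*<L_b$, the linearization at $w$ is invertible on radial functions. By the implicit function theorem $u_*\ne w$, so $u_*$ is nontrivial. \qed

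\section{Bounds on the critical width: proof of (3) of Theorem \ref{main}}

From now on $p=p_c$. Testing the minimality of $w$ on $\R^d$ with the dilations of a function $\phi$ gives
\begin{equation}\label{GN}
\Big(\int w^{p+1}\Big)^2\le\frac{N^N}{d^d}\,\frac{(\int|\nabla\phi|^2)^d\int\phi^2}{(\int\phi^{p+1})^{N-2}}.
\end{equation}
In the rest of this section $N\ge4$. The case $N=3$ of (3) is obtained in Section 4.3.

Take $\phi=(1+|x|^2)^{-(N-2)/2}$. Then $P:=\int\phi^{p+1}=\pi^{d/2}\Gamma(\frac d2+1)/d!$, while $\int|\nabla\phi|^2=(d-1)^2P$ and $\int\phi^2=4\frac{d-1}{d-2}P$. Since $S^{N/2}=\mu^{-N/2}|S^N|$, we get
\begin{equation}\label{low}
L_0^2\ge\frac{\pi(d-2)}{16}\Big(\frac d{d-1}\Big)^d\frac{\Gamma(\frac{d+1}2)^2}{\Gamma(\frac d2+1)^2}\ge\frac{\pi e}8\,\frac{d-2}d.
\end{equation}
Here we used $(\frac d{d-1})^{d-1/2}>e$ and Watson's inequality $\Gamma(s+\frac12)^2>(s-\frac14)\Gamma(s)^2$ \cite{W}.

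For the upper bound we work on each segment $\{x\}\times(0,L)$. Set
\[
a=\frac56-\frac1{3d},\quad B=\int_0^\infty\frac{dy}{(1+y^2)^d},\quad k=\frac{4B^2}{2d-1}\Big(\frac{2d}{2d-1}\Big)^{2d-2}.
\]
Log-convexity of $\Gamma$ gives $B^2\le\frac\pi{4(d-1)}$. Hence
\begin{equation}\label{k}
k\le\frac{\pi e}{2d(d-1)},\qquad L_1^2:=\frac{(N-2)^2}4\,k\le\frac{\pi e}8\,\frac{d-1}d.
\end{equation}
The next lemma is proved in Appendix A.

\begin{lemma}\label{action}
Let $\Phi(E)=\int_0^\infty s^{-N}(Ns-d-Es^N)_+^{1/2}ds$. Then $\Phi(E)\ge(1-E^a)\Phi(0)$ for $0\le E\le1$.
\end{lemma}

For a positive $v\in C^1[0,L]$ put
\[
M=\int_0^Lv^{-N},\quad\bar v=\frac1M\int_0^Lv^{1-N},\quad b=\frac1M\int_0^Lv^{-N}v_y^2,\quad\ell=M\bar v^N.
\]
By H\"older's inequality $\xi:=\ell/L\le1$.

\begin{lemma}\label{line}
$b\ge k\,\bar v^2\ell^{-2}(1-\xi^{4a^2})$.
\end{lemma}

\begin{proof}
If $v$ is constant, then $\xi=1$. Otherwise, after multiplying $v$ by a constant, $\min v$ and $\max v$ are the two positive roots of $Ns-d-Es^N$ for some $E\in(0,1)$. Put $t=E/\xi$. By Cauchy--Schwarz,
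\[
\Phi(E)^2\le Mb\int_0^Lv^{-N}(Nv-d-Ev^N)=M^2b\,(N\bar v-d-t\bar v^N).
\]
Since $\bar v^N\ge N\bar v-d$, we have $t<1$, and the last bracket is at most $(1-t)(N\bar v-d)$. A direct computation gives $\max_{s>0}(Ns-d)s^{-2d}=\Phi(0)^2/k$. As $M\bar v^d=\ell/\bar v$, Lemma \ref{action} yields
\[
b\ge k\,\frac{\bar v^2}{\ell^2}\,\frac{(1-(\xi t)^a)^2}{1-t}.
\]
With $X=1-\xi^{4a^2}$ and $X'=1-t$,
\[
-a\log(\xi t)=\sum_{i\ge1}\frac1i\Big(\frac{X^i}{4a}+aX'^i\Big)\ge\sum_{i\ge1}\frac{(XX')^{i/2}}i=-\log(1-\sqrt{XX'}).
\]
So $(1-(\xi t)^a)^2\ge XX'$, which proves the lemma.
\end{proof}

Now let $v$ come from a least energy solution, so that $M,\bar v,b,\ell,\xi$ are radial functions of $x$. In the variable $x$ we use the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The function
\[
M_S(z)=\int_0^\infty\Big(\frac2{1+|z|^2+y^2}\Big)^Ndy=2^NB\,\frac{2d-1}{2d}\,(1+|z|^2)^{-d-\frac12}
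\]
has integral $\frac12|S^N|$ over $\R^d$. Let $T$ be the increasing radial map that sends $M/\int M$ to $M_S/\int M_S$, and put
\[
\alpha=1+|T|^2,\qquad\beta=\frac\alpha{2d-1},\qquad Y=\frac{k\bar v^2}{\beta\ell^2}.
\]
Then $\av{|T|^2}=\frac d{N-2}$ and $\av\beta=\frac1{N-2}$.

\begin{lemma}\label{transport}
For $0<j\le4a^2$,
\[
\tfrac4{(N-2)^2}\av{v^2}\le\av{\beta\,(1+\log Y-Y+Y\xi^j)}.
\]
\end{lemma}

\begin{proof}
By the volume bound in (\ref{v}), $\det DT\ge M/M_S(T)$. Therefore
\[
\tfrac2d\,\bar v\operatorname{div}T\ge2\bar v\,(M/M_S(T))^{1/d}=2d\beta Y^{-1/(2d)}\ge\beta(2d-\log Y).
\]
Integration by parts gives $\av{\nabla_xv\cdot T}=\frac1d\av{\bar v\operatorname{div}T}$. The boundary term vanishes along a sequence of radii because $\av{v|T|}<\infty$. Hence
\[
\av{|\nabla_xv|^2}\ge2\av{\nabla_xv\cdot T}-\av{|T|^2}\ge\tfrac d{N-2}-\av{\beta\log Y}.
\]
By Lemma \ref{line}, $\av{v_y^2}=\av b\ge\av{\beta Y(1-\xi^j)}$. Add the two bounds and use $\av{|\nabla v|^2}=\frac N{N-2}-\frac4{(N-2)^2}\av{v^2}$, which follows from (\ref{v}).
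\end{proof}

\noindent{\bf Proof of (3) for $N\ge4$.} Since $d\ge3$ we may take $j=2$. We have $1+\log Y\le Y$, $\beta Y\xi^2=k\bar v^2/L^2$ and $\av{\bar v^2}\le\av{v^2}$. So Lemma \ref{transport} gives $L\le L_1$ whenever $c(L)$ is attained. Now use (\ref{low}) and (\ref{k}). \qed

\section{The exact threshold: proof of (4) of Theorem \ref{main}}

Suppose that there is a nontrivial least energy solution $u$ at $L=L_0$. We derive a contradiction, first for $N\ge45$ and then for $N=3$.

\subsection{Case I: $N\ge45$}

Lemma \ref{transport} forces $v$ to be large on average, while nontriviality forces $v$ to be small. To compare the two we need variance bounds. For $F\ge0$ let $\sigma(F)^2=\av{F^2}/\av F^2-1$, so that
\begin{equation}\label{cov}
|\av{FG}-\av F\av G|\le\sigma(F)\sigma(G)\av F\av G.
\end{equation}
For $s=-1,1,2$, equation (\ref{v}) gives
$(N-2-4s)\av{v^{2s}|\nabla v|^2}=N\av{v^{2s}(1-\mu v^2)}$.
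Using this in (\ref{poin}) with $F=v^s$, we find
\[
\sigma(1/v)^2\le\tfrac1{N+1},\qquad\sigma(v)^2\le\tfrac1{N-7},\qquad\sigma(v^2)^2\le\tfrac4{N-14}.
\]
The variable $1/\alpha$ has the law Beta$(\frac N2,\frac{N-1}2)$. So $\av{1/\alpha}=\frac N{2N-1}$ and $\sigma(1/\alpha)^2\le\frac1{N+1}$.

Let $\psi=u_y/u$, a nonzero element of $\mathcal K$. By Lemma \ref{kurt}, $\sigma(\psi^2)^2\le\frac{2N}{N+3}$. Since $u_y=0$ at $y=0$ and $y=L$,
\[
\int_0^Lu^2\psi_y^2=\int_0^L\Big(u_{yy}^2+\frac{u_y^4}{3u^2}\Big)\ge\frac{\pi^2}{L^2}\int_0^Lu^2\psi^2.
\]
So $N\av{\psi^2}\ge\pi^2L^{-2}\av{v^2\psi^2}$ by (\ref{eig}). Jensen's inequality and (\ref{cov}) give
\begin{equation}\label{A}
\frac\pi L\le\sqrt N\,\frac{\av{\psi^2/v}}{\av{\psi^2}}\le\sqrt N\,\av{1/v}\Big(1+\sqrt{\tfrac2{N+4}}\Big).
\end{equation}

Next take $j=5/2$ in Lemma \ref{transport}, which is allowed for $d\ge8$. With $C_0=\frac45e^{1/4}$ we have $1+\log Y-Y+Y\theta\le C_0\theta Y^{5/4}$ for $0\le\theta\le1$, because this holds at $\theta=0$ and $\theta=1$. Taking $\theta=\xi^{5/2}$ and using Jensen's inequality in $y$, we get
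\[
(L/L_1)^2\av{v^2}\le C_0\,((2d-1)k)^{1/4}L^{-1/2}\av{v^{5/2}\alpha^{-1/4}}.
\]
By H\"older's inequality,
\begin{equation}\label{B}
\Big(\frac L{L_1}\Big)^4\le C_0^2\,\frac{\sqrt{(2d-1)k}}L\,\frac{\av{v^3}}{\av{v^2}}\Big(\frac{\av{v^2/\alpha}}{\av{v^2}}\Big)^{1/2}.
\end{equation}
Insert (\ref{low}), (\ref{k}) and (\ref{A}) in (\ref{B}). Then apply (\ref{cov}) to the pairs $(v^2,1/\alpha)$, $(v^2,v)$ and $(v,1/v)$. The result is
\begin{multline*}
\Big(\frac{N-3}{N-2}\Big)^2\le C_0^2\Big(\frac e{2\pi}\,\frac N{N-1}\,\frac{2N}{2N-1}\,\frac{2N-3}{2N-4}\Big)^{\frac12}\Big(1+\tfrac2{\sqrt{(N-14)(N+1)}}\Big)^{\frac12}\\
\times\Big(1+\tfrac2{\sqrt{(N-14)(N-7)}}\Big)\Big(1+\sqrt{\tfrac2{N+4}}\Big)\Big(1-\tfrac1{\sqrt{(N-7)(N+1)}}\Big)^{-1}.
\end{multline*}
The left side increases with $N$ and the right side decreases. At $N=45$ the left side exceeds $0.954$, while the right side is less than
\[
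1.056\cdot0.673\cdot1.027\cdot1.059\cdot1.203\cdot1.025<0.9532.
\]
This is a contradiction.

\subsection{Case II: $N=3$}

We compare the metric defined by $w$ with a round hemisphere of the same volume. Passing from an isoperimetric comparison to a Sobolev inequality is classical \cite{I}, and it is used for product manifolds in \cite{PRu}. Here the comparison is needed only for sets that are radial in $x$.

In this subsection and in Appendix B, $v$ is the function associated with $w$, rescaled by $v\mapsto v(s\,\cdot)/s$ so that $v(0)=1$. The rescaled strip has width $\Lambda$. With $m=3w(0)^{-4}$,
\begin{equation}\label{v3}
2v(v''+v'/r)=3(v'^2+1)-mv^2,\qquad m\Lambda^2=4L_0^2.
\end{equation}
The function $v$ is increasing in $r=|x|$. Put
\[
J=\frac r{v^2},\qquad A(r)=\int_0^rJ\,dr,\qquad V(r)=\int_0^r\frac Jv\,dr.
\]
The definition of $L_0$ means that $\Lambda V_\infty=\pi/2$, where $V_\infty=V(\infty)$. We regard $v$ and $J$ also as functions of $V$; then $J(0)=J(V_\infty)=0$. Define $I$ on $[0,\pi/2]$ by
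\[
I(\tau(\rho))=\sin^2\rho,\qquad\tau(\rho)=\tfrac12(\rho-\sin\rho\cos\rho),\qquad0\le\rho\le\pi.
\]
This is the isoperimetric profile of $S^3$, with areas and volumes divided by $4\pi$. Let $I^*(H)=\max_\tau(I(\tau)-H\tau)$. For $h\ge0$ one has $I^*(2h)=1-h\operatorname{arccot}h$.

The properties of $w$ that we need are proved in Appendix B.

\begin{lemma}\label{ode}
(i) $J$ is strictly concave in $V$, and $\Lambda J(V)\ge I(\Lambda V)$. Moreover $J(V)\ge J(V_\infty-V)$ for $V\le V_\infty/2$.

(ii) $m<9/40$ and $\pi/\sqrt2<\Lambda<2.561$.

(iii) $A(\infty)>1$. If $A(r)=1-\cos\rho$ with $0<\rho<\pi/2$, then at this $r$ we have $2V/J<\tan\rho$ and $J>\sin\rho\cos\rho$.

(iv) If $\Lambda V=\tau(\rho)$ with $0<\rho\le\pi/2$, then $v(V)+v(V_\infty-V)>\Lambda/\sin\rho$.
\end{lemma}

For an affine function $\omega(V)=HV+\omega_0$ on $[0,V_\infty]$ put
\[
G(\omega)=\int_0^\infty(J^2-\omega^2)_+^{1/2}dr=\int_0^{V_\infty}v\,(1-\omega^2/J^2)_+^{1/2}dV.
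\]

\begin{lemma}\label{affine}
If $H\ge0$ and $G(\omega)>0$, then $G(\omega)+\Lambda\min|\omega|>I^*(H)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\omega_0\ge0$.} Write $H=2h$. By Lemma \ref{ode}(iii), $G(\omega)>g(\omega_0)$, where
\[
g(s)=\int_0^{\pi/2}(1-C^2)_+^{1/2}\sin\rho\,d\rho,\qquad C=h\tan\rho+\frac s{\sin\rho\cos\rho}.
\]
One computes $g(0)=I^*(2h)$. Let $s>0$ with $g(s)>0$. In terms of $z=\tan\rho$ we have $C=(h+s)z+s/z$, and $C=1$ has two roots $z_1<z_2$ with $z_1z_2=s/(h+s)\le1$. Substituting $z^2=z_1^2\cos^2\varphi+z_2^2\sin^2\varphi$,
\begin{align*}
-g'(s)&=\int_{z_1}^{z_2}\frac{C\,dz}{\sqrt{(1-C^2)(1+z^2)}}=\int_0^{\pi/2}\frac{z^2+z_1z_2}{z\sqrt{1+z^2}}\,d\varphi\\
&\le\int_0^{\pi/2}\Big(1+\frac{z_1z_2}{z^2}\Big)^{1/2}d\varphi\le\frac\pi{\sqrt2}.
\end{align*}
The last step uses $\int_0^{\pi/2}z_1z_2z^{-2}d\varphi=\pi/2$. Since $\Lambda>\pi/\sqrt2$, we get $g(\omega_0)+\Lambda\omega_0\ge I^*(H)$.

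\emph{Case 2: $\omega=H(V-\theta V_\infty)$ with $H>0$ and $0<\theta\le\frac12$.} For $\kappa>0$ the set $\{V<\kappa J\}$ is an interval $(0,l)$ with $l=\kappa J(l)$. We claim that its translate by $\theta(V_\infty-l)$ lies in the interval $\{|V-\theta V_\infty|\le\kappa J\}$. At the two endpoints this means
\[
J((1-\theta)l+\theta V_\infty)\ge(1-\theta)J(l),\qquad J(\theta(V_\infty-l))\ge\theta J(l).
\]
The first inequality is concavity. If $l\ge V_\infty/2$, the second follows from concavity and $J(V_\infty-l)\ge J(l)$. If $l\le V_\infty/2$, then $\theta(V_\infty-l)$ lies in $[\theta l,V_\infty-\theta(V_\infty-l)]$, where $J\ge\theta J(l)$ by concavity. This proves the claim. Since $v$ is increasing, the layer cake formula gives $G(\omega)\ge G(HV)$, and Case 1 applies.

\emph{Case 3: $\omega(V_\infty/2)<0$.} Let $\Omega(\tau)=\Lambda\omega(\tau/\Lambda)$, and let $K$ be the interval $\{|\Omega|<I\}$. If $K$ is empty, then $\Omega<0$ and $\min|\Omega|\ge I^*(H)$, and we are done.

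Otherwise put $C=\Omega/I$ and $R=(1-C^2)_+^{1/2}$. For $V\le V_\infty/2$, both $v$ and $R$ are at least as large at $V_\infty-V$ as at $V$. Pairing these points and using Lemma \ref{ode}(i) and (iv), we get
\[
G(\omega)\ge\int vR\,dV>\frac12\int_0^\pi R\sin\rho\,d\rho=:G_0.
\]

We bound $G_0$ from below by isoperimetry on $S^3$. Let $\eta(\rho)$ solve $\eta'=-C/(2R\sin\rho)$ on $K$; it is bounded. For $t\in\R$ let $\eta_t$ be $\eta+t$ truncated to $[0,1]$ on $K$. To the left of $K$, where $\Omega<0$, set $\eta_t=0$. To the right of $K$, set $\eta_t=0$ if $\Omega>0$ there and $\eta_t=1$ if $\Omega<0$ there. In polar coordinates $(\rho,n)\in(0,\pi)\times S^2$ consider
\[
E_t=\{\tfrac12(1+n_1)<\eta_t(\rho)\}\subset S^3.
\]
The function $\frac12(1+n_1)$ is uniformly distributed on $[0,1]$, and its gradient is at most $1/(2\sin\rho)$. So $E_t$ has normalized volume $\tau_t=\int\eta_t\,d\tau$. Where $0<\eta_t<1$, its normalized area element is at most
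\[
\sin^2\rho\,\Big(\frac1{4\sin^2\rho}+\eta'^2\Big)^{1/2}d\rho=\big(\tfrac12R\sin\rho-\Omega\eta'\big)d\rho.
\]
A jump of $\eta_t$ at an endpoint of $K$ contributes $-\Omega$ times the jump. Hence
\[
I(\tau_t)\le G_0-\int\Omega\,d\eta_t=G_0+H\tau_t+\min|\Omega|.
\]

It remains to choose $t$ so that $\tau_t$ maximizes $I(\tau)-H\tau$. If $\Omega(\pi/2)<0$, then $\tau_t$ covers the interval $\pi/2-K=\{I-H\tau>\min|\Omega|\}$, which contains the maximizer. Otherwise $\tau_t$ covers $[0,|K|]$. The claim in Case 2, applied to $I$ after reflection, gives $|K|\ge|\{H\tau<I\}|$. So the maximizer is again included.
\end{proof}

\begin{lemma}\label{iso}
Let $Y:[0,\infty)\to[0,\Lambda]$ be continuous, and $C^1$ on $O=\{0<Y<\Lambda\}$. Suppose that $O$ is nonempty and has locally finitely many components. Then
\[
\int_OJ\sqrt{1+Y'^2}\,dr>I\Big(\int Y\,dV\Big).
\]
\end{lemma}

\begin{proof}
Suppose first that $O$ is an interval with endpoints $r_1<r_2$. Choose the affine function $\omega$ as follows. At $r_1$, let $\omega=J$ if $Y(r_1)=\Lambda$ and $\omega=-J$ if $Y(r_1)=0$. At $r_2$ take the opposite signs. At an endpoint equal to $0$ or $\infty$, let $\omega=0$. Replacing $Y$ by $\Lambda-Y$ if necessary, we may assume that $H\ge0$.

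By concavity, $|\omega|<J$ on $(r_1,r_2)$, and $|\omega|\ge J$ outside. Integrate $J\sqrt{1+Y'^2}\ge\sqrt{J^2-\omega^2}-\omega Y'$ over $O$, and integrate by parts on $(0,\infty)$. The boundary terms add up to $\Lambda(\omega(0)_++\omega(V_\infty)_-)=\Lambda\min|\omega|$. Thus
\[
\int_OJ\sqrt{1+Y'^2}\,dr\ge G(\omega)+\Lambda\min|\omega|+H\int Y\,dV,
\]
and Lemma \ref{affine} gives the result.

If there are finitely many components, let $Y_i$ agree with $Y$ on the $i$th one and be extended continuously by constants. Then $Y-\sum Y_i$ is a constant in $\Lambda\mathbb Z$. The $\frac\pi2$-periodic extension of $I$ is subadditive, since it is a concave increasing function of the distance to $\frac\pi2\mathbb Z$. So the inequalities for the $Y_i$ can be added. For infinitely many components, make $Y$ constant after the $n$th one and let $n\to\infty$. The first component keeps the inequality strict.
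\end{proof}

We return to $u$. After monotone rearrangement in $y$, it is still a nontrivial least energy solution, and $u_y<0$ inside the strip by the strong maximum principle. Consider $F=u/w$ on the rescaled strip, with the metric $v^{-2}(dx^2+dy^2)$. The total volume is $\pi^2$, that of the hemisphere $S^3_+$.

For a regular value $t$ in the range of $F$, the set $\{F>t\}$ has the form $\{y<Y(r)\}$ with $Y$ as in Lemma \ref{iso}. So its relative perimeter is strictly larger than that of the half ball of equal volume in $S^3_+$. Let $F^*$ be the rearrangement of $F$ on $S^3_+$ that decreases radially from a boundary point. The coarea proof of the P\'olya--Szeg\H o inequality and the sharp Sobolev inequality on $S^3$ give
\[
\tfrac43\av{v^2|\nabla F|^2}+\av{F^2}>\frac1{\pi^2}\int_{S^3_+}\big(\tfrac43|\nabla F^*|^2+F^{*2}\big)\ge\av{F^6}^{1/3}.
\]
As in (\ref{sob}), this says that the quotient at $u=wF$ is strictly larger than at $w$. This is a contradiction.

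\subsection{End of the proof of Theorem \ref{main}}

Let $N=3$ or $N\ge45$. We have shown that $c(L_0)$ has no nontrivial minimizer. By (F2), $c(L_0)=S_{1/2}=c^*(L_0)$. For $L<L_0$, (F1) shows that $c(L)=c^*(L)$ and that every minimizer is trivial. For $L>L_0$, (F2) and (F3) show that $c(L)$ is not attained and equals $S_{1/2}$. This proves (4).

For $N=3$, Lemma \ref{ode}(ii) now gives $L_{**}^2=m\Lambda^2/4<0.37<\pi e/16$. This is the remaining case of (3). \qed

\appendix

\section{Proof of Lemma \ref{action}}

Recall that $d\ge3$, and put $\gamma=1-1/d$. Since $\Phi(1)=0$, it suffices to show that $\Phi$ is concave in $E^a$, that is, $d\log(-\Phi')/d\log E\ge a-1$.

Let $U(s)=(s^N-Ns+d)/N$, and let $P(h)$ be the half period of $s''=-U'(s)$ at energy $h$. With $\vartheta=E^{1/d}$ and $h=d(1-\vartheta)/N$, scaling shows that $-\Phi'(E)$ is a constant times $\vartheta^{-1/2}P(h)$. So
\[
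\frac{d\log(-\Phi')}{d\log E}=-\frac1{2d}-\frac{\vartheta P'}{NP},
\]
and we must prove $\vartheta P'\le N\gamma P/6$.

Put $z=s^d$ and $\epsilon=1-z=-U'$. Then
\[
U=\frac{\epsilon^2}d\int_0^1t(1-t\epsilon)^{-\gamma}dt,\qquad(s-1)U'=\frac{\epsilon^2}d\int_0^1(1-t\epsilon)^{-\gamma}dt,
\]
and $U''=dz^\gamma$. Below, $\int dy$ is the time integral over a half period, so $\int\epsilon\,dy=0$. We use the classical formula $hP'=\int(\frac12-UU''/U'^2)\,dy$; see \cite{C}. The inequalities of Jensen and Bernoulli give $UU''/U'^2\ge\frac12(1+\frac{\gamma\epsilon}{3z})^{-1}$. With $\kappa=1-\gamma/3\in[\frac23,\frac79]$ it follows that
\[
hP'\le\frac\gamma6\int\frac{\epsilon}{1-\kappa\epsilon}\,dy=\frac\gamma6\int\frac{\kappa\epsilon^2}{1-\kappa\epsilon}\,dy.
\]
On the other hand, by Jensen's inequality for the measure $(t+\frac12)dt$,
\[
hP=\int\big(U+\tfrac12(s-1)U'\big)dy\ge\frac1d\int\epsilon^2\big(1-\tfrac7{12}\epsilon\big)^{-\gamma}dy.
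\]
So it is enough to check, along the orbit, that
\[
\tfrac dN\,\vartheta\,\kappa\,(1-\tfrac7{12}\epsilon)^\gamma\le1-\kappa\epsilon.
\]
This is clear for $\epsilon\le0$. For $\epsilon>0$ we use $d\vartheta/N\le s=z^{1/d}$, which follows from $U\le h$. By the weighted AM--GM inequality,
\[
\kappa z^{1/d}\Big(\frac{5+7z}{12}\Big)^\gamma\le\kappa z+\frac5{12}\kappa\gamma\le\kappa z+\frac\gamma3=1-\kappa\epsilon.\qquad\qed
\]

\section{Proof of Lemma \ref{ode}}

\noindent{\bf Step 1: proof of (i).} We use an energy function of the kind introduced in \cite{KL}. We have $J_V=v/r-2v'$, and (\ref{v3}) gives
\[
JJ_{VV}=-\tfrac34J_V^2-3+W/J,\qquad W=mr-\tfrac1{4r}.
\]
So $\Pi=J^{3/2}(J_V^2+4)$ satisfies $d\Pi=4W\,d\sqrt J$. As $W$ is increasing, $\Pi-4W\sqrt J$ is strictly decreasing. It tends to $0$ as $r\to\infty$, so it is positive. Hence $JJ_{VV}<-\frac12J_V^2-2$, whereas $II''=-\frac12I'^2-2$. It follows that $J$ is strictly concave. It also follows that $\Lambda J(V)-I(\Lambda V)$, which vanishes at both ends, has no negative minimum.

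Next integrate $d\Pi=4W\,d\sqrt J$ from the maximum point of $J$ in both directions. At equal values of $J$, the quantity $\Pi$, and hence $|J_V|$, is larger on the increasing branch. This gives the last assertion of (i).

\medskip
\noindent{\bf Step 2: concavity.} Let a dot denote $d/d\zeta$, where $\zeta=r^2/2$. Put $\lambda=\dot v>0$, and in this appendix let $a=\dot v/v$ and $q=\ddot v/\dot v=d\lambda/dv$. Differentiating (\ref{v3}) gives
\begin{equation}\label{sys}
\dot a=a(q-a),\qquad2\zeta\dot q=a-m-4q+2\zeta q(2a-q).
\end{equation}
Also $a(0)=\frac{3-m}4$ and $\theta_0:=q(0)/a(0)=\frac14-\frac m{3-m}$. Since $v'/v$ has a positive limit, $a$ and $q$ tend to $0$ at infinity.

First, $\dot a\le0$, that is, $q\le a$. Indeed, where $\dot a=0$, the sign of $\ddot a$ is that of $a(2\zeta a-3)-m$. On a maximal interval where $\dot a>0$, this quantity would be nonnegative at the left end, hence positive at the right end. That is impossible.

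Next, at any point where $\zeta\dot q=0$, system (\ref{sys}) yields
\[
(2a-q)(2\zeta\ddot q+6\dot q)=a(a-q)(q-2m)+2q^3=:D.
\]
This excludes a negative minimum of $q$, so $q\ge0$. On a maximal interval where $\dot q>0$, we would have $D\ge0$ at the left end and $D\le0$ at the right end. The latter forces $q<2m$ on the interval. But then
\[
D/a^2=2q(q/a)^2-(1-q/a)(2m-q)
\]
is strictly increasing there, a contradiction.

So $\dot q\le0$, and $\lambda$ is a concave function of $v$. Consequently
\begin{equation}\label{mono}
\frac{1+\epsilon(v-1)}\lambda\ \mbox{ is nondecreasing in $v$ whenever }\epsilon\ge\theta_0.
\end{equation}

\medskip
\noindent{\bf Step 3: $\theta_0\le1/5$.} Suppose not. In this step we rescale $a,q,m,1/\zeta$ in (\ref{sys}) by a common factor so that $a(0)=1$. Then $q(0)>1/5>m$. Since $q\to0$, there is a first $\zeta$ at which $q=(1+a)/10$.

Up to that point $\dot a\ge-a(9a-1)/10$. So at that point $1/9<a\le1$ and, with $n=17a-1$,
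\[
\zeta\ge10\log\frac{8a}{9a-1}\ge20\Big(\frac{1-a}n+\frac{(1-a)^3}{3n^3}\Big).
\]
Using (\ref{sys}) and $289a^2\ge4n$, we obtain there
\begin{align*}
2\zeta(\dot q-\dot a/10)&>-\tfrac35(1-a)+\tfrac\zeta{50}(28a^2+n)\\
&\ge\frac{1-a}{5n^2}\Big((56a^2-n)n+0.925(1-a)^2\Big).
\end{align*}
The last bracket equals $a(952a^2-344.075a+32.15)-0.075$. The quadratic factor exceeds $1$ and $a>1/9$, so the bracket is positive. Thus $\dot q>\dot a/10$, which is impossible at a first contact point.

Returning to the original scale, we conclude that $m\ge1/7$ and $a(0)\le5/7$. By concavity,
\begin{equation}\label{lam}
\lambda\le(4+v)/7.
\end{equation}

\medskip
\noindent{\bf Step 4: proof of (ii).} Let $f=1/v$. Then $dA=-df/\lambda$ and $dV=f\,dA$. By (\ref{lam}),
\[
V_\infty\ge\int_0^1\frac{7f^2}{4f+1}\,df=\frac7{64}(4+\log5)>0.6135.
\]
Hence $\Lambda<2.561$.

Suppose that $m\ge9/40$. Then $\theta_0<\epsilon:=0.17$. Pohozaev's identity $\int w^6=3\int w^2$ reads $\int_1^\infty(v^{-3}-m/v)\lambda^{-1}dv=0$, and the integrand changes sign once, from positive to negative. By (\ref{mono}) and $1+\epsilon(v-1)\ge v^\epsilon$,
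\[
0\le\int_1^\infty\frac{v^{-3}-m/v}{1+\epsilon(v-1)}\,dv\le\frac1{2+\epsilon}-\frac{m\log(1/\epsilon)}{1-\epsilon}<0.461-0.480,
\]
which is absurd. So $m<9/40$. Inequality (\ref{GN}) with $\phi=(1+r^2)^{-1}$ gives $L_0^2\ge9\pi^2/320$. Hence $\Lambda^2=4L_0^2/m>\pi^2/2$.

\medskip
\noindent{\bf Step 5: proof of (iii).} Let $\chi(f)=\int_0^f\frac{7t}{4t+1}dt$. Then $\chi(1)=\frac7{16}(4-\log5)\in(1.04,1.05)$, and $A\ge\chi(1)-\chi(f)$ by (\ref{lam}). In particular $A(\infty)>1$. The ratio of $\chi(f)$ to $7f^2/(4f+1)$ is increasing, and it is less than $3/4$ at $f=1$. Therefore
\[
1.04-A\le\chi(f)\le\frac{3f}{4\lambda}.
\]
For $A<1$ define $s$ by $A=1.04(1-s^4)$. The last inequality says that $f/s^3$ is nondecreasing in $A$.

Since $V=\int f\,dA$ and $\zeta=\int f^{-2}dA$, this monotonicity gives
\[
\Big(\frac{2V}J\Big)^2=\frac{2(V/f)^2}{f^2\zeta}\le1.04\cdot\frac{16(1-s^7)^2}{49s^{10}(1-s^2)}.
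\]
Write $s=e^{-2t}$ and $X=0.04(e^{8t}-1)<1$. Dividing by $\tan^2\rho=A(2-A)/(1-A)^2$, we obtain
\[
\Big(\frac{2V}{J\tan\rho}\Big)^2\le\frac{16\sinh^27t}{49\sinh2t\,\sinh8t}\cdot\frac{(1-X)^2}{1-0.04\tanh4t}.
\]
The first factor is at most $e^{5t^2}$, by the product formula for $\sinh$ and the inequality $(1+49z)^2\le(1+4z)(1+64z)e^{30z}$ for $z\ge0$. The second is at most $(1-X)^2/(1-X/2)\le e^{-3X/2}$. Since $e^z-1>1.31z^2$ for $z>0$, we have $3X/2>5t^2$. So $2V/J<\tan\rho$.

Finally $f\ge s^3\ge1-A$. Hence $2V\ge\sin^2\rho$, and so $J>\sin\rho\cos\rho$.

\medskip
\noindent{\bf Step 6: proof of (iv).} By (\ref{mono}) with $\epsilon=1/5$, and then by Jensen's inequality,
\[
1-\frac V{V_\infty}\ge\frac{64}{4+\log5}\int_0^{1/v}\frac{f^2\,df}{4f+1}\ge\frac{3.8}{v^2(v+3)}.
\]
Let $\theta=V/V_\infty=2\tau(\rho)/\pi$ and $Z=v(V)+v(V_\infty-V)$. Apply the last inequality at $V$ and at $V_\infty-V$. Since $v\ge1$ and $v^2(v+3)$ is convex,
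\[
\frac{3.8}{\theta(1-\theta)}\le4+(Z-1)^2(Z+2)=Z^3-3Z+6.
\]
If (iv) failed, we would have $Z\le2.561/\sin\rho$, and so
\begin{equation}\label{last}
3.8\le\frac{\theta(1-\theta)}{\sin^3\rho}\,\big(16.8-7.68\sin^2\rho+6\sin^3\rho\big).
\end{equation}
With $\varphi=\pi/2-\rho$, the derivative of $\theta(1-\theta)$ with respect to $\sin^3\rho$ is $\frac4{3\pi^2}(\frac\varphi{\sin\varphi}+\cos\varphi)$, which increases with $\rho$. So the first factor in (\ref{last}) is increasing.

On the intervals $[0,\frac\pi6]$, $[\frac\pi6,\frac\pi4]$ and $[\frac\pi4,\frac\pi2]$, the first factor is therefore at most $0.225$, $0.234$ and $0.25$. The second factor is at most $16.8$, $15.63$ and $15.12$. Each product is at most $3.78$, which contradicts (\ref{last}). \qed

\end{document}
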